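\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Two scaling laws for the error threshold in finite populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dependence of the error threshold on the population size $N$ is
determined for the Wright--Fisher quasispecies model on the
single-sharp-peak landscape, with no closure approximation and with all
back mutations retained. For long molecules of length $\nu$, selective
advantage $a$ and $N\gg\nu$, we prove that the replication accuracy at
which the variance of the Hamming distance peaks obeys two laws,
separated by a jump at $N_*\approx0.683\,(a-1)\nu^3/\ln^2a$. The
finite-size correction is $[(a-1)\ln2/(\nu N)]^{1/2}$ below $N_*$ and
about $0.367\,(a-1)/(N\ln a)$ above it. We also locate the point at
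which the master string is lost over the whole range
$\nu\ll N\ll2^\nu$, and find that it is displaced by
$\nu^{-1}[(a-1)\ln(2^\nu/N)/N]^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

How accurately must a finite population of molecules replicate in order
to keep its fittest member? In Eigen's quasispecies model \cite{Eigen}
a molecule is a string of $\nu$ binary digits, each copied correctly
with probability $q$. On the single-sharp-peak landscape the master
string replicates at rate $a>1$ and every other string at rate $1$. An
infinite population of long molecules retains the master string when
$aq^\nu>1$. A population of $N$ molecules needs a higher accuracy, and
two different laws have been proposed for the excess.

Nowak and Schuster \cite{NS} obtained a correction proportional to
$N^{-1/2}$ from a birth and death approximation. Alves and Fontanari
\cite{AF} identified the threshold $q_t$ with the maximum of the
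standard deviation of the Hamming distance to the master string. They
averaged the molecular frequencies in every generation and found, from
the resulting recursion, a correction proportional to $1/N$. They left
open which law the stochastic model actually follows. Numerical work
then showed that the transition has a width of order $1/\nu$ in $q^\nu$
when $N=\infty$ \cite{CF1}, and of order $N^{-1/2}$ when $\nu=\infty$
\cite{CF2}.

The closest rigorous results are those of Cerf and Berger. Cerf
\cite{CerfM,CerfWF} found the critical curve of the Moran and
Wright--Fisher models when $N/\nu$ converges. For $N\gg\nu$ his theorems
give the condition $aq^\nu>1$, without a correction. Berger
\cite{Berger} considered the Moran model with $N\gg\nu$ and
$N\ln N\ll\nu^2$. He showed that the persistence and discovery times of
the master string balance at an accuracy which, for binary strings,
exceeds Eigen's value by $[2(a-1)\ln2/(\nu N)]^{1/2}$. These theorems do
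not concern the threshold of Ref.~\cite{AF}, and they give no $1/N$ law.

The aim of this paper is to answer the question of Alves and Fontanari
for long molecules. We treat the standard genetic algorithm, that is,
the Wright--Fisher model which their recursion was designed to
approximate. Each of the two laws turns out to hold in its own range of
$N$, and we obtain both coefficients and the boundary between the
ranges. On the way we locate the loss of the master string for
populations up to the size of the sequence space. The proofs use only
the stationarity of suitably chosen averages.

\section{The model}

We group the molecules by their Hamming distance $k=0,\dots,\nu$ from
the master string. A population is a row vector $x$ of class
frequencies, and $X=x_0$ is the master frequency. We write
$x\cdot f=\sum_kx_kf(k)$, denote by $\one_k$ the indicator of class $k$,
and put
\[
b=a-1,\quad u=1-q,\quad\rho=1-2u,\quad Q=q^\nu,\quad\eps=2^{-\nu},\quad
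\tilde X=\frac X{1+bX}.
\]
Let $M(k,l)$ be the probability that a copy of a molecule of class $k$
is in class $l$, and let $\mu_t$ be row $0$ of $M^t$. The replication
matrix $W$ is $M$ with row $0$ multiplied by $a$. Selection followed by
mutation makes the next generation $x'$ the empirical distribution of
$N$ independent draws from
\begin{equation}\label{p}
p=\frac{xW}{1+bX}=\frac{xM+bX\mu_1}{1+bX}.
\end{equation}
This finite Markov chain has a unique stationary law. Its averages are
denoted by $\av{\cdot}$, and $\av{F;A}$ is the average of $F$ times the
indicator of the event $A$. For $N=\infty$ the stationary state is the
normalized left Perron vector $x^*$ of $W$, with master frequency $X^*$.

The mean $d$ and the standard deviation $\sigma$ of the normalized
Hamming distance are given by
\begin{equation}
d=\sum_k\frac k\nu\av{x_k},\qquad
\sigma^2=\sum_k\Big(\frac k\nu-d\Big)^2\av{x_k}.
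\end{equation}
This is how we read the $\sigma$ of Ref.~\cite{AF}, whose theoretical
curves are computed from averaged frequencies. We fix a compact interval
$I\subset(0,1)$ with $1/a$ in its interior, and let $q_t(N)$ be any
maximizer of $\sigma$ subject to $Q\in I$.

Throughout, $a$ is fixed and
\begin{equation}\label{regime}
\nu\to\infty,\qquad N/\nu\to\infty,\qquad Q\in I,
\end{equation}
so that $u$ is of order $1/\nu$. Estimates are proved along arbitrary
sequences of parameters. They are therefore uniform, and we may pass to
subsequences to separate cases. The numbers $\beta,\gamma\in(0,1)$ are
fixed, and $c,C$ are positive constants independent of $\nu,N,q$.

Accuracies will be measured from the root $q_c$ of
\begin{equation}\label{qc}
bS=1,\qquad
S=\sum_{t\ge1}\Big[\Big(\frac{1+\rho^t}2\Big)^\nu-\eps\Big].
\end{equation}
It does not depend on $N$, and we shall see that
$q_c=a^{-1/\nu}+O(\nu^{-2})$. Our first result concerns the loss of the
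master string. Suppose that $N2^{-\nu}\to0$, and set
\begin{equation}
\ell=\ln(2^\nu/N),\qquad\delta_c=\sqrt{b\ell/N}.
\end{equation}
Then, for every $\gamma$,
\begin{align}
\av{|X/X^*-1|}&\to0
 &&\text{if }\nu(q-q_c)\ge(1+\gamma)\delta_c,\label{A1}\\
\av X&\le C\delta_c\,(N2^{-\nu})^\gamma
 &&\text{if }\nu(q-q_c)\le(1-\gamma)\delta_c.\label{A2}
\end{align}
When $\nu(q-q_c)$ is of order $\delta_c$, so is $X^*$. The master
frequency thus falls abruptly from its deterministic value to a
vanishing fraction of it.

The second and main result concerns $q_t$. Let $y_g=(\sqrt5-1)/2$, let
$y_*=0.5035\ldots$ be the positive root of $(y+1)^2=4y_g^5(y+2)^2$, and
set
\begin{equation}\label{Nstar}
N_*=\frac{(a-1)\ln2}{4y_*^2\ln^2a}\,\nu^3 .
\end{equation}
Then $q_t(\infty)=q_c+[\sqrt5-1+o(1)]\nu^{-2}\ln a$ and, for every
$\gamma$,
\begin{align}
q_t(N)&=q_c+[1+o(1)]\sqrt{\frac{(a-1)\ln2}{\nu N}}
 &&\text{if }N\le(1-\gamma)N_*,\label{B1}\\
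q_t(N)&=q_t(\infty)+\Big[\frac{15+59\sqrt5}{400}+o(1)\Big]
 \frac{a-1}{N\ln a}
 &&\text{if }N\ge(1+\gamma)N_*.\label{B2}
\end{align}
No upper bound on $N$ is needed in (\ref{B2}).

\section{Recursion equations}

We begin with mutation alone. Since the digits mutate independently,
\begin{equation}
M^t(k,0)=\eps(1+\rho^t)^{\nu-k}(1-\rho^t)^k ,
\end{equation}
which decreases with $k$. Put $r_t=M^t(0,0)$ and $e_t=r_t-\eps$. For
fixed $t$ we have $r_t=Q^t+o(1)$, and for $t\le\nu$ we have
$r_t\le e^{-ct}$. For $t>\nu$ the expansion
$e_t=\eps\sum_{i\ge1}\binom\nu i\rho^{it}$ gives
$e_t\le e^{-c\nu}\rho^{t-\nu}$. Hence $\sum_tt^ne_t\le C$ for each
fixed $n$. Since $1-\rho^t\le Ct/\nu$, we also have, for $j=1,2$ and
$k\ge j$,
\begin{equation}\label{Mt}
\eps(1-\rho^t)^\nu\le M^t(k,0)\le\eps+e_t(Ct/\nu)^j .
\end{equation}

We shall follow three kinds of linear functions of the population. The
first determines $\sigma$. Code correct and incorrect digits as spins
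$\pm1$. Let $\chi_1$ be the mean spin of a string and $\chi_2$ the mean
product of two distinct spins. Then $M\chi_j=\rho^j\chi_j$,
$\chi_j(0)=1$ and $\chi_1^2=\nu^{-1}+(1-\nu^{-1})\chi_2$. With
$m_j=x\cdot\chi_j$,
\begin{equation}\label{V}
V\equiv4\sigma^2=\nu^{-1}+(1-\nu^{-1})\av{m_2}-\av{m_1}^2 .
\end{equation}
Put $n_j=1-m_j\in[0,2]$ and $\omega_j=1-\rho^j$. Equation (\ref{p}) and
stationarity give
\begin{equation}\label{m}
p\cdot(1-\chi_j)=\omega_j+\frac{\rho^jn_j}{1+bX},\qquad
\omega_j\av{m_j}=\rho^jb\av{\tilde Xn_j}.
\end{equation}

The second function is built from
$g(k)=\sum_{t\ge0}[M^t(k,0)-\eps]$, which satisfies
$Mg=g-\one_0+\eps$. By (\ref{Mt}), $-g_0\le g(k)\le C/\nu$ for $k\ge1$,
where $g_0=\nu\eps/(2u)$. Also $G\equiv g(0)=1-\eps+S$. The identity
$S=Mg(0)=QG+O(1/\nu)$ gives $S=Q/(1-Q)+O(1/\nu)$, and so
\begin{equation}\label{delta}
\delta\equiv(bS-1)/G=aQ-1+O(1/\nu).
\end{equation}
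As $S$ increases with $q$, the root $q_c$ is unique and has the stated
expansion. Moreover
$\nu^{-1}dS/dq=\sum_t2t\rho^{t-1}r_t/(1+\rho^t)=\sum_ttQ^t+o(1)$, so
that $\delta=[1+o(1)]\nu(q-q_c)$ when $Q\to1/a$. Let $\psi=(g+g_0)/G$
and $Y=x\cdot\psi$. Then $0\le\psi\le2$, $X\le Y$, and (\ref{p}) gives
\begin{equation}\label{Y}
p\cdot\psi-Y=\frac{\eps/G+X(\delta+bg_0/G-bY)}{1+bX}
\le\eps+\tilde X(\delta+C\nu^2\eps-bY).
\end{equation}

The third function is the reproductive value, familiar from
deterministic mutation--selection theory \cite{HRWB}. Let
$\lambda=1+\Delta$ be the Perron eigenvalue of $W$, and $h$ the right
Perron vector with $h(0)=1$. The eigenvalue equations give
$\Delta=bX^*$ and
\begin{equation}\label{perron}
x^*=\Delta\sum_{t\ge1}\lambda^{-t}\mu_t,\qquad
b\sum_{t\ge1}\lambda^{-t}r_t=1,\qquad
h(k)=\frac ba\sum_{t\ge0}\lambda^{-t}M^t(k,0).
\end{equation}
These formulas are a form of the known deterministic solution
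\cite{Gal}. They show that $\lambda$ increases with $q$, that $h$
decreases with $k$, and that
\begin{equation}\label{h}
h(j)\le C\nu^{-j}+C\eps/\Delta\qquad(j=1,2).
\end{equation}
The middle equation in (\ref{perron}) can be written as
$G\delta=b\sum_t(1-\lambda^{-t})e_t-b\eps/\Delta$. For $q\ge q_c$ it
implies that $\Delta\to0$ exactly when $Q\to1/a$, and in that case
$\delta=[1+o(1)]\Delta-b\eps/(G\Delta)$. Therefore
\begin{equation}\label{Delta}
\Delta\sim\nu(q-q_c)\qquad\text{if }\sqrt\eps\ll\nu(q-q_c)\ll1 .
\end{equation}
The variable $Z=x\cdot h$ is positive, lies between $X$ and $1$, and
obeys
\begin{equation}\label{Z}
p\cdot h=\frac{\lambda Z}{1+bX}.
\end{equation}

We need two estimates of averages. Jensen's inequality for $\ln Z'$,
together with (\ref{Z}) and stationarity, gives
\begin{equation}\label{mean}
\av{\ln(1+bX)}\le\ln\lambda,\qquad\text{hence}\qquad
b\av{\tilde X}\le\Delta .
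\end{equation}
Next, with $Z^*=x^*\cdot h$,
\begin{equation}\label{ZX}
\av{Z-X}=o(\Delta),\quad Z^*-X^*=o(\Delta)\qquad
\text{if }\Delta^2\gg\eps .
\end{equation}
Indeed, (\ref{p}) and (\ref{mean}) give $\av x\le\av xM+\Delta\mu_1$
componentwise, and $x^*$ satisfies the same inequality. We iterate it
$T=\nu^2$ times and apply it to $h-\one_0\ge0$. For $t\ge T$ we have
$r_t\le2\eps$, so $M^Th\le C\eps/\Delta$. For $t\ge1$ we have
$\mu_t\cdot h\le C\eps/\Delta+\sum_{i\ge t}e_i$. Both quantities in
(\ref{ZX}) are therefore at most
\[
C\eps/\Delta+C\nu^2\eps+\Delta\sum_{t\ge1}\min\{h(1),Ct^{-2}\},
\]
which is $o(\Delta)$ because $h(1)\to0$.

\section{Loss of the master string}

We obtain (\ref{A1}) and (\ref{A2}) from differential inequalities for
Laplace transforms. Note that $\sqrt\eps\ll\delta_c\ll1$ when
$N2^{-\nu}\to0$.

Consider (\ref{A2}) first, so that $\delta\le[1-\gamma+o(1)]\delta_c$.
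We have $aQ\tilde X\le p_0\le aY+u$, and $\psi(0)-\psi(k)\ge1-C/\nu$
for $k\ge1$. Hence
\[
\mathrm{Var}_p\,\psi\ge(1-C/\nu)\,p_0(1-p_0)
\ge aQ\tilde X(1-aY-C/\nu).
\]
The second derivative of $\ln(p\cdot e^{-s\psi})$ is the variance of
$\psi$ under a law whose density with respect to $p$ is at least
$e^{-2s}$. Thus
$\ln(p\cdot e^{-s\psi})\ge-s\,p\cdot\psi
+\frac12s^2e^{-2s}\mathrm{Var}_p\,\psi$. We insert (\ref{Y}) and use
$aQ=1+\delta+o(1)$. For $0\le s\le5\delta_c$ this gives
\[
\ln(p\cdot e^{-s\psi})\ge
-sY+s\big[\tilde X(b'Y+s/2-\delta')-\eps\big],
\]
with constants $b'=b-o(1)$ and $\delta'=[1-\gamma+o(1)]\delta_c$.
Stationarity says that $\av{e^{-sNY}}=\av{(p\cdot e^{-s\psi})^N}$.
Using $e^w\ge1+w$, we find that $F(s)=\av{\tilde Xe^{-sNY}}$ satisfies
\begin{equation}
-\frac{b'}NF'(s)+\Big(\frac s2-\delta'\Big)F(s)\le\eps .
\end{equation}
The integrating factor $\Phi(s)=\exp[N(\delta's-s^2/4)/b']$ is at most
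$\exp(N\delta'^2/b')$, and $\Phi(5\delta_c)\to0$. Integrating over
$[0,5\delta_c]$ and using $F(5\delta_c)\le F(0)$, we obtain
\[
\av{\tilde X}\le C\delta_cN\eps\,e^{[(1-\gamma)^2+o(1)]\ell}
\le C\delta_ce^{-\gamma\ell}.
\]
Since $X\le a\tilde X$, this proves (\ref{A2}).

For the opposite bound we use $Z$, at first with no condition on $N$
beyond (\ref{regime}). By (\ref{Z}),
$p\cdot h\ge P\equiv\lambda Z/(1+bZ)$. Put $\alpha=1-e^{-s}$ with
$s>0$. Convexity gives $e^{-sh}\le1-\alpha h$, so stationarity implies
\[
0\ge\av{e^{-sNZ}-e^{-\alpha NP}}\ge N\av{e^{-\alpha NP}(\alpha P-sZ)}.
\]
Now $P=Z(\lambda-bP)$, and $s/\alpha\le1+\alpha/2+\alpha^2$ for
$\alpha\le1/2$. Therefore $H(\alpha)=\av{Ze^{-\alpha NP}}$ satisfies
\begin{equation}
\frac bNH'(\alpha)
+\Big(\Delta-\frac\alpha2-\alpha^2\Big)H(\alpha)\le0 .
\end{equation}
Since $X^*-P=(X^*-Z)/(1+bZ)$, the event $Z\le(1-\beta)X^*$ implies
$P\le(1-\beta/\lambda)X^*$. Integration and Markov's inequality give
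\[
\av{Z;Z\le(1-\beta)X^*}\le\av Z\exp\Big[-\frac Nb\Big(
\frac{\beta\Delta\alpha}\lambda-\frac{\alpha^2}4-\frac{\alpha^3}3
\Big)\Big].
\]
We take $\alpha=2\beta\Delta$ if $\Delta\to0$, and
$\alpha=\beta\Delta/(2\lambda)$ otherwise. With $z=N\Delta^2/b$, the
result is
\begin{equation}\label{tail}
\av{Z;Z\le(1-\beta)X^*}\le\av Z\,e^{-\kappa\beta^2z},
\end{equation}
where $\kappa\ge c$ always and $\kappa\to1$ if $\Delta\to0$.

Suppose now that
\begin{equation}\label{ord}
z\to\infty,\qquad z\ge(1+\gamma)\ell,\qquad\Delta^2\gg\eps,
\end{equation}
where $\ell$ is allowed to be negative. To remove the weight $Z$ from
(\ref{tail}) we bound $h$ from below. By (\ref{Mt}) and (\ref{perron}),
$\min h\ge c(\eps/\Delta)\lambda^{-T}(1-\rho^T)^\nu$ for every integer
$T\ge1$. Take $T=\lceil K\nu\rceil$ with
$K^2=N\Delta/\nu=\sqrt{bNz}/\nu$. If $N\le\nu^4$, then $z\ge c\nu$ and
$K\to\infty$. If $N>\nu^4$, then eventually $K\ge\sqrt\nu$. In both
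cases $T\Delta\le Cz/K$ and $\nu\rho^T\le\nu e^{-cK}$ are $o(z)$, so
\[
Z\ge\min h\ge(\eps/\Delta)e^{-o(z)} .
\]
We have $\av Z\le C\Delta$ by (\ref{mean}) and (\ref{ZX}), and
$\Delta^2/\eps=bze^\ell$. Hence (\ref{tail}) yields
\[
\Pr\{Z\le\beta_0X^*\}\le\exp[\ell-\kappa(1-\beta_0)^2z+o(z)]\le e^{-cz}
\]
for a small enough fixed $\beta_0$. The last step uses (\ref{ord}) if
$\Delta\to0$, and $\ell\le\nu\ll z$ if $\Delta\ge c$. On the event
$Z>\beta_0X^*$ the weight costs only a constant factor. Thus, under
(\ref{ord}) and for every $\beta$,
\begin{equation}\label{low}
\Pr\{Z\le(1-\beta)X^*\}\le e^{-cz}.
\end{equation}

By (\ref{ZX}) and (\ref{low}), the nonnegative variable
$\ln(1+bX)/\ln\lambda$ is at least $1-o(1)$ with probability $1-o(1)$.
By (\ref{mean}) its mean is at most $1$. It therefore tends to $1$ in
$L^1$, which gives $\av{|X-X^*|}=o(X^*)$. The hypothesis of (\ref{A1})
implies (\ref{ord}), by (\ref{Delta}) and the monotonicity of
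$\lambda$. This proves (\ref{A1}). For $N\ge c2^\nu$ the same
conclusion holds whenever $\nu(q-q_c)\gg2^{-\nu/2}$.

\section{Position of the threshold}

To find the maximum of $\sigma$ we must also describe the narrow region
between (\ref{A1}) and (\ref{A2}). We show that the population there is
a mixture of a quasispecies and a random population. A quantity will be
called negligible if it is $O(N^{-n})$ for every $n$. An event will be
called overwhelming if its complement has negligible probability. Assume
for the moment that
\begin{equation}\label{hyp}
\Delta\to0,\qquad\Delta\ge c\max\{\nu^{-1},N^{-1/3}\},
\end{equation}
so that $z\ge cN^{1/3}$. We claim that for every $\beta$ the event
\begin{equation}\label{up}
Z\le(1+\beta)X^*,\qquad Z-X\le\beta X^*
\end{equation}
is overwhelming.

The proof is an exponential drift argument of a standard kind
\cite{Hajek}. Suppose that $\Gamma=\{Z-X\le R\}$ is overwhelming for
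some number $R\le C\Delta$, and put $Z_1=(1+\beta)X^*+R$. On $\Gamma$
we have $p\cdot h\le\lambda Z/[1+b(Z-R)]$. The right-hand side
increases with $Z$, so
$p\cdot h\le\max\{Z,Z_1\}\lambda/(\lambda+\beta\Delta)$. For
$s=\beta\Delta/4$, the conditional mean of $e^{sNZ'}$ on $\Gamma$ is
then at most
\[
\exp[N(e^s-1)\,p\cdot h]\le\exp[s(1-s)N\max\{Z,Z_1\}].
\]
Let $U=e^{sN(Z-Z_1)}\le e^N$. Since $s^2NZ_1\ge cN\Delta^3\ge c$, the
conditional mean of $U'$ on $\Gamma$ is at most $e^{-c}U+1$. We iterate
this for $N^2$ generations, on the overwhelming event that the
stationary chain stays in $\Gamma$. The mean of the final $U$ on that
event is at most $C$. By Markov's inequality,
$Z\le(1+2\beta)X^*+R$ is overwhelming.

We may always take $R=h(1)\le C/\nu$, and this proves the claim if
$\nu\Delta\to\infty$. If $\nu\Delta$ is bounded, it shows that
$X\le C/\nu$ is overwhelming. In that case $N\ge c\nu^3$, so
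$x_1'\le p_1+1/\nu$ is overwhelming by Hoeffding's inequality.
Furthermore
\begin{equation}\label{M1}
M(1,1)\le Q+u\le1-c,\qquad M(k,1)\le2u\quad(k\ge2),
\end{equation}
so $p_1\le aX+(1-c)x_1+2u$. Iterating for $\nu$ generations shows that
$x_1\le C/\nu$ is overwhelming. Since $Z-X\le h(1)x_1+h(2)$, we may
repeat the drift argument with $R=C/\nu^2$. This proves the claim.

We can now compute $\av{m_j}$. The covariance of $h$ and $\chi_j$ under
$p$ is at most $2\,p\cdot h$ in modulus. By (\ref{m}) and (\ref{Z}),
the stationarity of $\av{Zn_j}$ therefore reads
\[
\Big\langle Zn_j\Big[1-\frac{\rho^j\lambda}{(1+bX)^2}\Big]\Big\rangle
=[\omega_j+O(1/N)]\av Z .
\]
By (\ref{tail}) and (\ref{up}), any average weighted by $Z$ or by
$\tilde X$ may be restricted, with negligible error, to populations in
which both $X$ and $Z$ equal $[1+O(\beta)]X^*$. There the bracket on
the left equals $[1+O(\beta)](\Delta+\omega_j)$, and
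$\tilde X=[1+O(\beta)]Z$. Recall also that $1/N\ll\omega_j$.
Substituting in the second equation of (\ref{m}) and letting
$\beta\to0$, we find
\begin{equation}\label{mix}
\av{m_j}=\frac{w\Delta}{\Delta+\omega_j}+o(1),\qquad
w\equiv\frac{\av Z}{X^*}\le1+o(1).
\end{equation}
It is convenient to use the scaled accuracy
\begin{equation}\label{y}
y=\frac{\nu^2(q-q_c)}{2\ln a}.
\end{equation}
Then $\Delta\sim2y\ln a/\nu$ and $\omega_j\sim2j\ln a/\nu$. Under
(\ref{hyp}), Eqs.~(\ref{V}) and (\ref{mix}) give
\begin{equation}\label{Vw}
V=\frac{wy}{y+2}-\frac{w^2y^2}{(y+1)^2}+o(1).
\end{equation}
For $w=1$ the main term is
\begin{equation}
V_0(y)=\frac y{(y+1)^2(y+2)},
\end{equation}
whose unique maximum on $y>0$ is $V_0(y_g)=y_g^5\approx0.0902$. For
fixed $y$, the maximum of the main term over $0\le w\le1$ is
\[
\hat V(y)=
\begin{cases}
V_0(y),&y\le\sqrt2-1,\\
(y+1)^2/[4(y+2)^2],&y\ge\sqrt2-1 .
\end{cases}
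\]
This function is strictly increasing, and $\hat V(y_*)=y_g^5$.

Suppose first that $N\le C\nu^3$. The master string is lost at
\[
y_c=\frac{\nu\delta_c}{2\ln a}\sim y_*\sqrt{N_*/N},
\]
and $\delta_c\ge c\max\{\nu^{-1},N^{-1/3}\}$. Fix a small $\beta$. For
$y\le(1-\beta)y_c$, the bound (\ref{A2}) is exponentially small in
$\nu$, so $V\to0$ by (\ref{m}). For $y\ge(1+\beta)y_c$ we have
$V=V_0(y)+o(1)$. If $\Delta\to0$, this follows from (\ref{Vw}), since
$w\to1$ by (\ref{A1}) and (\ref{ZX}). If $\Delta\ge c$, then (\ref{A1})
and (\ref{m}) force $\av{n_j}\to0$, and both $V$ and $V_0(y)$ tend to
zero.

In the remaining window $|y/y_c-1|\le\beta$, Eq.~(\ref{Vw}) applies.
The weight $w$ is continuous in $q$. By (\ref{A1}), (\ref{A2}) and
(\ref{ZX}) it tends to $0$ at the lower end and to $1$ at the upper
end. The maximum of $V$ over the window is thus
$\hat V(y_c)+O(\beta)+o(1)$. If $N\le(1-\gamma)N_*$, this exceeds
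$y_g^5$ by a fixed amount for every small $\beta$. Every maximizer then
has $y/y_c\to1$, which proves (\ref{B1}). If $N\ge(1+\gamma)N_*$, it
falls short of $y_g^5$ by a fixed amount, and $y_g$ lies above the
window. Every maximizer then has $y\to y_g$.

Suppose next that $N/\nu^3\to\infty$. For $y\ge1/20$, condition
(\ref{ord}) holds, and $V=V_0(y)+o(1)$ as before. For $y\le1/20$,
Eqs.~(\ref{m}) and (\ref{mean}) give
$V\le\nu^{-1}+2\Delta/\omega_2\le1/20+o(1)$, because $\Delta/\omega_2$
increases with $q$. Again every maximizer has $y\to y_g$. The same
reasoning applies to $N=\infty$, where (\ref{m}) gives
$m_j^*=\rho^j\Delta/(\Delta+\omega_j)$. This proves the formula for
$q_t(\infty)$.

\section{The $1/N$ correction}

It remains to prove (\ref{B2}). We may assume that
$N\ge(1+\gamma)N_*$ and $0.6\le y\le0.7$. Both (\ref{ord}) and
(\ref{hyp}) hold, so $|X-X^*|\le\beta/\nu$ is overwhelming for every
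$\beta$. We carry out a system-size expansion \cite{vK} in the parameter
\[
\eta=\nu^2/N\le C/\nu ,
\]
with an error small enough to locate a maximum.

Put $v=x-x^*$, $\xi=x'-p$ and $\theta=bv_0/(1+bX)$. Equation (\ref{p})
is equivalent to
\begin{equation}\label{lin}
v'\cdot f=(1-\theta)\,v\cdot Lf+\xi\cdot f,\qquad
Lf=\frac{Wf-b(x^*\cdot f)\one_0}\lambda .
\end{equation}
We use the norm $\|f\|=\max\{|f(0)|/\nu,|f(1)|,\dots,|f(\nu)|\}$, for
which $|x^*\cdot f|\le C\|f\|$. Since $v$ has total mass zero, we let
$L$ act on functions modulo constants. The basic estimate is
\begin{equation}\label{gap}
\|L^t\|\le Ce^{-ct/\nu}.
\end{equation}

To prove it, we may take $x^*\cdot f=0$ and $\|f\|\le1$, and then
$L^tf=\lambda^{-t}W^tf$. The matrix $M$ is reversible, with eigenvalues
$\rho^k\in(0,1]$. So $W$ is symmetrized by a diagonal matrix, and it is
similar to a positive rank-one perturbation of $M$. By interlacing, its
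eigenvalues other than $\lambda$ lie in $(0,1]$. Hence
$W^t(0,0)=c_0\lambda^t+O(1)$ with $0\le c_0\le1$. We insert this in the
identity
\[
W^tf(0)=\mu_t\cdot f+b\sum_{i=1}^tW^{t-i}(0,0)\,\mu_i\cdot f ,
\]
where $|\mu_i\cdot f|\le2+\nu e_i$. By (\ref{perron}) and
$x^*\cdot f=0$, the part containing $c_0$ equals
$-bc_0\sum_{i>t}\lambda^{t-i}\mu_i\cdot f=O(\nu)$. Therefore
$|W^tf(0)|\le C(\nu+t)$. For $k\ge1$, splitting the paths at their
first visit to class $0$ and using (\ref{Mt}) gives
\[
|W^tf(k)|\le1+C(\nu+t)\sum_{i\le t}M^i(k,0)\le C(1+t/\nu)^2 .
\]
Since $\Delta\ge c/\nu$, this proves (\ref{gap}).

Next we bound the fluctuations. Write $|F|_n=\av{|F|^n}^{1/n}$ for a
fixed $n\ge2$, and let $K_n=\sup_{\|f\|\le1}|v\cdot f|_n$, which is
finite. For $\|f\|\le1$ we have $p\cdot f^2\le1+\nu^2p_0\le C\nu$ on an
overwhelming event. Bernstein's inequality then gives
$|\xi\cdot f|_n\le C\sqrt{\nu/N}$. Iterate (\ref{lin}) backwards in
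time. The noise terms form a martingale sum, and Burkholder's inequality
$|\sum_tD_t|_n^2\le C\sum_t|D_t|_n^2$ for martingale differences
\cite{Burk}, with (\ref{gap}), bounds it by $C\sqrt\eta$. The terms
containing $\theta$ contribute at most $C\beta K_n$ plus a negligible
amount. Choosing $\beta$ small, we obtain
\begin{equation}\label{mom}
|v\cdot f|_n\le C\sqrt\eta\,\|f\| .
\end{equation}

We also need smoothness in $y$. Call a quantity regular if it and each
of its $y$ derivatives are bounded in norm, uniformly in $\nu$ and $N$.
We have $M=\exp(-\frac12\mathcal G\ln\rho)$, where $\mathcal G$
generates flips of each digit at unit rate and $\|\mathcal G\|\le C\nu$.
Since $d\rho/dy=O(\nu^{-2})$, all derivatives of $W$ are $O(1/\nu)$.
Differentiating the fixed point equation gives
\[
\partial_yx^*\cdot f=\lambda^{-1}x^*\cdot(\partial_yW)(1-L)^{-1}f .
\]
If the derivatives of $x^*$ are bounded up to some order, then those of
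$\lambda=1+bX^*$ and of $L$ are $O(1/\nu)$ up to that order. By
(\ref{gap}), those of $\nu^{-1}(1-L)^{-1}$ are then bounded, and so is
the next derivative of $x^*$. By induction, $x^*$, $L$ and
$\nu\,\partial_yL$ are regular. Using (\ref{gap}) again, so is
$\nu^{-1}(1-L^{\otimes j})^{-1}$ for each fixed $j$.

For $1\le j\le4$, consider the multilinear form
$T_j(f_1,\dots,f_j)=\av{\prod_iv\cdot f_i}$, normed by its supremum
over $\|f_i\|\le1$. We fix the additive constants by $f_i(\nu)=0$.
Given $x$, the mean of $\prod_iv'\cdot f_i$ is a sum over the
partitions of $\{1,\dots,j\}$ of products of joint cumulants. A block
$\{i\}$ contributes $(p-x^*)\cdot f_i$. A block of size $l\ge2$
contributes $N^{1-l}$ times the joint cumulant of its functions under
$p$. A product of $i$ functions of norm $1$ has norm at most
$\nu^{i-1}$. Such a block is therefore $(\eta/\nu)^{l-1}$ times a
polynomial in $p-x^*$, of degree at most $l$, with regular
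coefficients. We substitute
\[
(p-x^*)\cdot f=\frac{v\cdot Lf}{1+\nu^{-1}\,v\cdot(b\nu\one_0/\lambda)}
\]
and expand to total degree four in $v$. The denominator is at least
$1/a$. By H\"older's inequality and (\ref{mom}), the remainder has mean
$O(\eta^{5/2}/\nu)$.

The partition into singletons gives $T_j(Lf_1,\dots,Lf_j)$, plus terms
of degree greater than $j$ that carry a factor $1/\nu$. Every other
partition carries a factor $\eta/\nu$. We use stationarity and invert
$1-L^{\otimes j}$. The vector $\mathbf T=(T_1,\dots,T_4)$ then satisfies
\[
\mathbf T=\mathcal A\mathbf T+\eta\mathcal B\mathbf T+\eta\mathbf c
+O(\eta^{5/2}),
\]
where $\mathcal A,\mathcal B,\mathbf c$ are regular and $\mathcal A$ is
strictly triangular. Thus $(1-\mathcal A-\eta\mathcal B)^{-1}$ is
regular, and $\mathbf T$ is $\eta$ times a regular quantity, up to
$O(\eta^{5/2})$. By (\ref{V}),
\begin{equation}\label{exp}
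V=V_\infty(y)+\eta\Psi(y)+O(\eta^{5/2}),
\end{equation}
where $V_\infty$ is the deterministic value and both $V_\infty$ and
$\Psi$ are regular.

To identify the limit of $\Psi$, put $\zeta=v\cdot h$ and
$\vartheta=v\cdot\chi_j$. By (\ref{mom}), $v_0$ and $\zeta$ are
$O(N^{-1/2})$ and $\vartheta$ is $O(\nu N^{-1/2})$ in every $L^n$. By
(\ref{M1}), $\lambda L\one_1$ differs from $M(1,1)\one_1$ by a function
of norm $O(1/\nu)$. So (\ref{lin}) gives
$|v_1|_2\le(1-c)|v_1|_2+CN^{-1/2}$. Together with (\ref{h}) and
(\ref{mom}), this shows that $|\zeta-v_0|_2=o(N^{-1/2})$. With
$n^*=1-m_j^*=j/(j+y)+o(1)$, Eqs.~(\ref{Z}) and (\ref{m}) become
\begin{equation}\label{pair}
\zeta'=\zeta-\theta Z+\xi\cdot h,\qquad
\vartheta'=\frac{\rho^j}\lambda(1-\theta)
\Big(\vartheta+\frac{bn^*v_0}\lambda\Big)+\xi\cdot\chi_j .
\end{equation}
In $L^2$, the conditional mean increments of $\zeta$ and $\vartheta$
are therefore
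\[
-\Delta v_0+o(\nu^{-1}N^{-1/2})\qquad\text{and}\qquad
-(\Delta+\omega_j)\vartheta+bn^*v_0+o(N^{-1/2}),
\]
where we used (\ref{ZX}). The noise satisfies
$\av{(\xi\cdot h)^2}=[X^*+o(1/\nu)]/N$ and
$\av{(\xi\cdot h)(\xi\cdot\chi_j)}=O(1/(\nu N))$. The stationarity of
$\av{\zeta^2}$ and of $\av{\zeta\vartheta}$ now gives
\[
\av{v_0^2}\sim\frac1{2bN},\qquad
\av{v_0\vartheta}\sim\frac{n^*}{2N(2\Delta+\omega_j)} .
\]
The stationarity of $\av\zeta$ means that $\av{\theta Z}=0$. Hence
$Z^*\av{v_0}+\av{\zeta v_0}=O(1/(\nu N))$, and
$\av{v_0}\sim-1/(2N\Delta)$. Finally, averaging the second equation of
(\ref{pair}) gives
$(\Delta+\omega_j)\av\vartheta=bn^*\av{v_0}-b\av{v_0\vartheta}+o(\nu/N)$.
Altogether,
\begin{equation}
\av{m_j}-m_j^*=-\frac{b\eta}{8\ln^2a}\,\frac j{(j+y)^2}
\Big(\frac1y+\frac1{j+2y}\Big)+o(\eta).
\end{equation}
Substituting in (\ref{V}), we find that $\Psi\to bV_1/(4\ln^2a)$, where
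\begin{equation}
V_1(y)=\frac{1+3y}{(1+y)^3(1+2y)}-\frac{2+3y}{2y(1+y)(2+y)^2}.
\end{equation}

By regularity, the limits of $V_\infty$ and $\Psi$ hold with all
derivatives. Using $y_g^2=1-y_g$, one finds
\[
V_0''(y_g)=-y_g^5(6y_g-2),\qquad
V_1'(y_g)=y_g^5\,\frac{28-25y_g}{10},\qquad
-\frac{V_1'(y_g)}{V_0''(y_g)}=\frac{15+59\sqrt5}{200}.
\]
Near $y_g$ the functions $V_\infty$ and $V_\infty+\eta\Psi$ are thus
uniformly strictly concave. The maximizer of the second exceeds that of
the first by
\[
\Big[\frac{15+59\sqrt5}{200}+o(1)\Big]\frac{b\eta}{4\ln^2a}.
\]
We know that every maximizer of $V$ tends to $y_g$. By (\ref{exp}) and
concavity, it lies within $O(\eta^{5/4})=o(\eta)$ of the maximizer of
$V_\infty+\eta\Psi$. Returning to $q$ through (\ref{y}) proves
(\ref{B2}).

\section{Conclusion}

We have shown that two maxima of $\sigma$ compete in a finite
population. One lies where the master string is lost and the stationary
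state mixes a quasispecies with a random population. It moves as
$N^{-1/2}$. The other is inherited from the deterministic model and
moves as $1/N$. The first is higher below $N_*$ and the second above
it. As $N$ passes $N_*$, the threshold $q_t$ jumps upward by
$2(y_g-y_*)\nu^{-2}\ln a\approx0.229\,\nu^{-2}\ln a$. In particular it
is not a monotone function of $N$.

These results can be compared with the earlier ones. The $1/N$ law of
Alves and Fontanari \cite{AF} is correct for their definition of the
threshold, but only for $N>N_*$. Expanded formally near the threshold,
their recursion replaces $a$ by $a(1-b/N)$. This gives a slope of about
$b/\nu$, whereas the true slope in (\ref{B2}) does not vanish for long
molecules. The balance behind (\ref{A1}) and (\ref{A2}) is the one
between persistence and discovery used by Cerf \cite{CerfM,CerfWF} and
Berger \cite{Berger}. In Berger's range, $\delta_c/\nu$ agrees with his
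correction up to the factor $\sqrt2$ expected between the Moran and
Wright--Fisher models. For exponentially large populations, however,
$\nu\ln2$ must be replaced by $\ln(2^\nu/N)$. The variance of the master
frequency, an intermediate step above, has been studied before by
diffusion and Hamilton--Jacobi methods \cite{NC,SDH}.

Some questions remain open. Our statements are asymptotic in $\nu$, and
we have not bounded their error at lengths as small as those simulated
in Ref.~\cite{AF}. We have also not resolved the case $N/N_*\to1$, nor
the shape of the weight $w$ inside the window where the master string is
lost. Both would require the prefactors in the estimates of Sec.~IV.

\end{document}
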